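\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage, enumerate, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\DerS{{\operatorname{Der}_S}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Peak points of type $B_2$ and Pell's equation]
{Peak points of multi-arrangements of type $B_2$ \\ and Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents of all Coxeter multi-arrangements of type $B_2$ in which the multiplicities of two orthogonal lines differ by four.
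The answer is governed by a family of Pell equations.
In particular, we disprove Maehara's conjecture on peak points of type $B_2$.
The proof uses a universal vector field to express the exponents through a small Hankel determinant.
\end{abstract}

\maketitle

\section{Introduction}

The module of derivations of a multi-arrangement of lines is always free~\cite{Zie1989}, and its two exponents control the freeness of arrangements of rank three~\cite{Yos2005}.
For three lines the exponents were computed by Wakamiko~\cite{Wak2007}.
For four or more lines they depend on the position of the lines, see~\cite{Zie1989, WY2007}, and they are not known in general even for the Coxeter arrangement of type $B_2$.
For this arrangement, Feigin--Wang--Yoshinaga~\cite{FWY2023} and Maehara--Numata~\cite{MN2023} constructed explicit bases for multiplicities with a reflection symmetry, and Maehara found a duality that preserves the exponents~\cite{Mae2026}.

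What remains in type $B_2$ is to locate the \emph{peak points}, the balanced multiplicities whose exponents differ by two.
On the basis of computer calculations, Maehara conjectured that a peak point is always close to a symmetric multiplicity or to the boundary of the balanced cone~\cite[Conj.~4.1]{Mae2026}.
The precise statement is recalled as Conjecture~\ref{conj:maehara}.

We show that this conjecture is false.
For instance, the multi-arrangement
\begin{equation}
\label{eq:example}
  x^{68}\, y^{2310}\, (x-y)^{3365}\, (x+y)^{3361}
\end{equation}
has exponents $(4551,4553)$, whereas the conjecture predicts $(4552,4552)$.
More precisely, we classify all peak points in which the multiplicities of two orthogonal lines differ by four (Theorem~\ref{thm:four} and Corollary~\ref{cor:pell}).
Among them are infinitely many counterexamples, and these lie arbitrarily far from the boundary of the balanced cone (Theorem~\ref{thm:counter}).

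\medskip

In Section~\ref{sec:prelim} we fix notation and state the conjecture.
In Section~\ref{sec:universal} we compare a multiplicity with a nearby symmetric peak point and obtain a determinantal criterion (Theorem~\ref{thm:hankel}).
The main results are stated and proved in Section~\ref{sec:main}.

\medskip

Three comments on the method and its scope may be helpful.
\begin{enumerate}
\item Universal vector fields have been used to change each multiplicity by at most one, see~\cite{AY2009, Wak2011, Abe2013} and, for general arrangements,~\cite[Sec.~3.2]{ARSY2018}.
Here one multiplicity is changed by a larger amount.
This brings in Taylor coefficients of the vector field, which we compute from a Riccati equation.
\item The size of the resulting determinant is bounded in terms of the difference of two multiplicities alone.
For~\eqref{eq:example} it is a $2\times 2$ determinant, while the definition of the exponents leads to a linear system in $9104$ unknowns.
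\item The criterion also applies to larger differences, but we do not solve the Diophantine equations arising there.
In particular, we do not decide whether the conjecture holds when both differences are at least five.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Multi-arrangements of type $B_2$ and their exponents}

Let $S=\BBC[x,y]$ and $\DerS=S\partial_x\oplus S\partial_y$.
The \emph{degree} of a homogeneous derivation is the degree of its coefficients.
Let $\CA$ be the arrangement of the four lines defined by
\[
  \alpha_1=x,\qquad \alpha_2=y,\qquad \alpha_3=x-y,\qquad \alpha_4=x+y.
\]
For a tuple $m=(m_1,m_2,m_3,m_4)$ of non-negative integers, put $|m|=\sum m_i$ and
\[
  D(\CA,m):=\{\theta\in\DerS \mid \theta(\alpha_i)\in\alpha_i^{m_i}S \text{ for } 1\le i\le 4\}.
\]
This module is free of rank two.
The degrees $d_1\le d_2$ of a homogeneous basis are the \emph{exponents} of $(\CA,m)$, and $d_1+d_2=|m|$.
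By the Saito--Ziegler criterion, two elements of $D(\CA,m)$ form a basis if and only if the determinant of their coefficients is $\doteq\prod\alpha_i^{m_i}$, see~\cite{Zie1989}.
We write $\doteq$ for equality up to a non-zero scalar.
As $\CA$ is defined over~$\BBQ$, the exponents are the same over every field of characteristic zero.

From now on a \emph{multiplicity} is a tuple $m$ of positive integers.
It is \emph{balanced} if $2m_i<|m|$ for all~$i$.
If $2m_i\ge |m|$ for some $i$, then the exponents are $|m|-m_i$ and $m_i$, see~\cite{WY2007}.
If $m$ is balanced, then $d_2-d_1\le 2$ by a theorem of Abe~\cite{Abe2013}, see also Lemma~\ref{lem:universal}.
So the exponents are known unless $m$ is balanced and $|m|$ is even.
In that case they are
\[
  \Big(\frac{|m|}2,\frac{|m|}2\Big) \qquad\text{or}\qquad \Big(\frac{|m|}2-1,\frac{|m|}2+1\Big).
\]

\subsection{Peak points and Maehara's conjecture}

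Let $m$ be balanced with $|m|$ even.
We call $m$ a \emph{peak point} if $d_2-d_1=2$, that is, if $D(\CA,m)$ contains a non-zero element of degree $|m|/2-1$.

The term comes from work of Abe and Numata~\cite{AN2012}.
They show that the balanced multiplicities with $d_2>d_1$ fall into finite connected components of the lattice of multiplicities, and that $d_2-d_1$ has a unique maximum on each component, its peak point.
For $|m|$ even the two notions agree, because $d_2-d_1$ is then even and $2$ is its largest possible value.

\begin{conjecture}[{\cite[Conj.~4.1]{Mae2026}}]
\label{conj:maehara}
Let $m$ be balanced with $|m|$ even. Suppose that
\[
  3<m_i<\frac{|m|}2-3 \quad\text{for all } i
  \qquad\text{and}\qquad
  \min\big\{|m_1-m_2|,\,|m_3-m_4|\big\}\ge 4 .
\]
Then $m$ is not a peak point.
\end{conjecture}

The reflection $x\leftrightarrow y$ interchanges $m_1$ and $m_2$ only, and the reflection $y\mapsto -y$ interchanges $m_3$ and $m_4$ only.
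We may therefore order each of these pairs as we like.

\section{Universal vector fields and a determinantal criterion}
\label{sec:universal}

\subsection{Universal vector fields at peak points}

Let $\nabla$ be the standard flat connection, so that $(\nabla_\theta\zeta)(\alpha)=\theta(\zeta(\alpha))$ for $\theta,\zeta\in\DerS$ and every linear form $\alpha$.
A homogeneous $\zeta$ is called \emph{$\nu$-universal} if $\theta\mapsto\nabla_\theta\zeta$ is an isomorphism $\DerS\to D(\CA,\nu)$, see~\cite{Wak2011, ARSY2018}.
We denote the Jacobian determinant of $\zeta(x)$ and $\zeta(y)$ by $J(\zeta)$.

The next lemma is essentially contained in~\cite{Abe2013} and~\cite[Sec.~3.2]{ARSY2018}.
We include the short proof.

\begin{lemma}
\label{lem:universal}
Let $\mu$ be a balanced multiplicity and let $0\ne\zeta\in D(\CA,\mu)$ be homogeneous of degree $d\le|\mu|/2-1$.
Then the following hold:
\begin{enumerate}[(i)]
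\item $d=|\mu|/2-1$ and $J(\zeta)\doteq\prod\alpha_i^{\mu_i-1}$;
\item $\zeta$ is $(\mu-1)$-universal;
\item for $\theta\in\DerS$ and each $i$, we have $(\nabla_\theta\zeta)(\alpha_i)\in\alpha_i^{\mu_i}S$ if and only if $\theta(\alpha_i)\in\alpha_iS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $d\ge1$.
If $J(\zeta)=0$, then the binary forms $\zeta(x)$ and $\zeta(y)$ are linearly dependent.
So $\zeta$ is a polynomial multiple of a constant vector field.
The latter is tangent to at most one of the four lines, whence $d\ge|\mu|-\max_i\mu_i>|\mu|/2$, a contradiction.
Thus $J(\zeta)\neq0$.

Both partial derivatives of $\zeta(\alpha_i)$ are divisible by $\alpha_i^{\mu_i-1}$, and hence so is $J(\zeta)$.
This gives $2d-2\ge|\mu|-4$ and proves~(i).
The derivations $\nabla_{\partial_x}\zeta$ and $\nabla_{\partial_y}\zeta$ lie in $D(\CA,\mu-1)$ and have determinant $J(\zeta)$, so~(ii) follows from the Saito--Ziegler criterion.

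Finally write $\zeta(\alpha_i)=\alpha_i^{\mu_i}F$.
Then $\alpha_i$ does not divide $F$, since otherwise $\alpha_i^{\mu_i}$ would divide $J(\zeta)$.
Now~(iii) follows from
$\theta(\alpha_i^{\mu_i}F)\equiv\mu_i\alpha_i^{\mu_i-1}F\,\theta(\alpha_i) \bmod \alpha_i^{\mu_i}$.
\end{proof}

\subsection{Symmetric peak points and their Taylor coefficients}
\label{sec:symmetric}

In this subsection we fix a balanced multiplicity
\begin{equation}
\label{eq:mu}
  \mu=(a,b,n,n) \qquad\text{with $a,b$ odd and } |\mu|\equiv0 \bmod 4,
\end{equation}
and we set
\[
  d:=\frac{|\mu|}{2}-1,\qquad \beta:=\frac{b-a}{2}.
\]
Then $d$ and $n-\beta$ are odd, and the condition that $\mu$ be balanced reads $|\beta|\le n-1$.
We use the coordinates
\[
  u:=x-y,\qquad v:=x+y,\qquad w:=u/v .
\]
The lines $\alpha_1,\alpha_2,\alpha_3,\alpha_4=0$ correspond to $w=-1,1,0,\infty$, respectively.
The following fact is known, cf.~\cite{FWY2023, MN2023}.

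\begin{lemma}
\label{lem:symmetric}
There is a non-zero $\zeta\in D(\CA,\mu)$ of degree $d$ such that
\[
  \zeta(u)=v^d\,U(w),\qquad \zeta(v)=v^d\,V(w),\qquad V(w)=w^d\,U(1/w)
\]
for polynomials $U$ and $V$.
\end{lemma}

\begin{proof}
Consider the derivations $\zeta=x^aP\,\partial_x+y^bQ\,\partial_y$, where $P,Q\in\BBC[x^2,y^2]$ are homogeneous of the even non-negative degrees $d-a$ and $d-b$.
They form a space of dimension $(d-a)/2+(d-b)/2+2=n+1$.
So some non-zero member satisfies the $n$ linear conditions $u^n\mid\zeta(u)$.
The substitution $y\mapsto-y$ interchanges $u$ with $v$ and $\zeta(u)$ with $\zeta(v)$.
This gives $v^n\mid\zeta(v)$ and the relation between $U$ and $V$.
\end{proof}

Fix such a $\zeta$, and write $\vartheta:=w\frac{d}{dw}$.

\begin{proposition}
\label{prop:ode}
The polynomials $U$ and $V$ are annihilated by the operator
\[
  \vartheta(\vartheta-n)+\beta w\,(2\vartheta-d)-w^2(\vartheta-d)(\vartheta-d+n).
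\]
Moreover, $U$ vanishes at $0$ to order exactly $n$.
\end{proposition}

\begin{proof}
Put $W:=U'V-UV'$ and $W_1:=U''V'-U'V''$.
Both $U$ and $V$ solve the equation
\begin{equation}
\label{eq:wronski}
  Wf''-W'f'+W_1f=0 .
\end{equation}
Since $J(\zeta)\doteq v^{2d-2}W(w)$, Lemma~\ref{lem:universal}(i) gives
\[
  W\doteq w^{n-1}(1+w)^{a-1}(1-w)^{b-1},
\]
which has degree $2d-n-1$.
In particular, $U$ has order exactly $n$ at $0$ and $V(0)\ne0$.
Hence $\deg U=d$.

The polynomials $U$, $V+U$, $V-U$ vanish at $0,-1,1$ to orders at least $n,a,b$, respectively.
So $W_1$ vanishes there to orders at least $n-2$, $a-2$, $b-2$, and $W_1/W$ has at most simple poles.
Inserting $f=U$ in~\eqref{eq:wronski} shows that $w^2W_1/W$ tends to $(2d-n-1)d-d(d-1)=d(d-n)$ at infinity.
Therefore
\[
  w(1-w^2)\,W_1/W=c-d(d-n)w
\]
for a constant $c$.
After multiplication by $w^2(1-w^2)/W$, equation~\eqref{eq:wronski} becomes $Lf=0$ with
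\[
  L=\vartheta(\vartheta-n)+w\,(2\beta\vartheta+c)-w^2(\vartheta-d)(\vartheta-d+n).
\]

It remains to find $c$.
Write $U=\sum U_iw^i$, so that $V=\sum U_{d-i}w^i$.
The coefficient of $w^{d+1}$ in $LU$ and the coefficient of $w$ in $LV$ give
\[
  (2\beta d+c)\,U_d+(n-1)\,U_{d-1}=0,\qquad c\,U_d-(n-1)\,U_{d-1}=0 .
\]
As $U_d\neq0$, adding these equations yields $c=-\beta d$.
\end{proof}

We shall need the first coefficients of the power series
\begin{equation}
\label{eq:rho}
  \rho:=wU'/U=n+\rho_1w+\rho_2w^2+\cdots .
\end{equation}
To state them, we abbreviate
\begin{equation}
\label{eq:abbrev}
  g:=d-2n,\qquad h:=d-n+1,\qquad t:=\frac{\beta}{n+1},\qquad \lambda:=\frac{(d+2)(1-t^2)}{n+2}.
\end{equation}
Note that $g\ne0$ because $d$ is odd, that $|t|<1$, and that $h$ and $\lambda$ are positive.

\begin{corollary}
\label{cor:rho}
The series $\sigma=\rho-n$ satisfies the Riccati equation
\begin{equation}
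\label{eq:riccati}
  (1-w^2)(w\sigma'+\sigma^2)+\big(n+2\beta w+(2g+n)w^2\big)\sigma=\beta g\,w+g(g+n)\,w^2,
\end{equation}
which determines all $\rho_i$ recursively. In particular,
\[
  \rho_1=gt,\qquad \rho_2=g(\lambda-1),\qquad \rho_3=gt\Big(1-\frac{2h\lambda}{n+3}\Big).
\]
\end{corollary}

\begin{proof}
Substituting $\vartheta U=\rho U$ and $\vartheta^2U=(w\rho'+\rho^2)U$ in Proposition~\ref{prop:ode} gives~\eqref{eq:riccati}.
The coefficient of $w^i$ in this equation expresses $(n+i)\rho_i$ through $\rho_1,\dots,\rho_{i-1}$.
For $i\le3$ we get
\begin{align*}
  (n+1)\rho_1&=\beta g,\\
  (n+2)\rho_2&=g(g+n)-\rho_1(\rho_1+2\beta),\\
  (n+3)\rho_3&=-2(\rho_1+\beta)\rho_2-(2g+n-1)\rho_1 .
\end{align*}
Thus $\rho_1=gt$, so that $\rho_1+\beta=ht$ and $\rho_1+2\beta=(d+2)t$.
The last two equations then read
\[
  (n+2)(\rho_2+g)=g(d+2)(1-t^2),\qquad (n+3)(\rho_3-\rho_1)=-2ht(\rho_2+g). \qedhere
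\]
\end{proof}

\subsection{A Hankel determinant}

Let $m$ be balanced with $|m|$ even and $m_3\ge m_4+2$.
There is a unique $\mu=(a,b,n,n)$ that satisfies the parity conditions in~\eqref{eq:mu} and
\[
  a\in\{m_1,m_1+1\},\qquad b\in\{m_2,m_2+1\},\qquad n\in\{m_4,m_4+1\}.
\]
We call it the \emph{base} of $m$. Put
\[
  I:=\big\{i\in\{1,2,4\}\mid m_i=\mu_i\big\},\qquad e:=|I|,\qquad k:=\frac{m_3-n+1-e}{2}.
\]
Since $|m|=|\mu|+(m_3-n)-(3-e)$ is even, $k$ is an integer.
It is non-negative because $m_3\ge m_4+2$.
Let $\pi(w)$ be the product of the factor $1+w$, taken if $1\in I$, and the factor $1-w$, taken if $2\in I$.

\begin{theorem}
\label{thm:hankel}
Suppose that the base $\mu$ of $m$ is balanced.
With $d$ and $\rho$ attached to $\mu$ as in Section~\ref{sec:symmetric}, write
\[
  \pi(w)\,(\rho-d)=\sum_{i\ge0}s_iw^i .
\]
Then $m$ is a peak point if and only if the determinant
\[
  \Delta(m):=\det\big(s_{e+i+l}\big)_{0\le i,l<k}
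\]
vanishes. Here $\Delta(m)=1$ if $k=0$.
\end{theorem}

\begin{proof}
Set $j:=|m|/2-d$.
Then $j=k+e-1\ge0$ and $m_3-n=j+k$.
We have $D(\CA,m)\subseteq D(\CA,\mu-1)$.
By Lemma~\ref{lem:universal}(ii), each element of $D(\CA,m)$ of degree $|m|/2-1$ is therefore $\nabla_\theta\zeta$ for a unique $\theta\in\DerS$ of degree $j$.
By Lemma~\ref{lem:universal}(iii), a derivation $\nabla_\theta\zeta$ lies in $D(\CA,m)$ if and only if
\begin{enumerate}[(a)]
\item $\theta(\alpha_i)\in\alpha_iS$ for $i\in I\cup\{3\}$, and
\item $\theta(\zeta(u))\in u^{m_3}S$.
\end{enumerate}
So we have to decide whether some $\theta\neq0$ of degree $j$ satisfies (a) and~(b).

The derivations of degree $j$ with $\theta(u)\in uS$ correspond bijectively to the pairs of polynomials $f,p\in\BBC[w]$ with $\deg f<j$ and $\deg p\le j$, by means of
\[
  \theta(u)=v^j\,wf,\qquad \theta(v)=v^j\,(f-p).
\]
We have $\theta(v\pm u)=v^j\big((1\pm w)f-p\big)$.
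Thus condition~(a) for $i=1,2,4$ says $p(-1)=0$, $p(1)=0$, $\deg p<j$, respectively.
As $j-e=k-1$, condition~(a) holds precisely when
\[
  p=\pi(w)\sum_{l=0}^{k-1}c_l\,w^{k-1-l}
\]
for some $c_0,\dots,c_{k-1}\in\BBC$.

Next, $\theta(w)=v^{j-1}wp$, and so
\[
  \theta(\zeta(u))=\theta\big(v^dU(w)\big)=v^{d+j-1}\,U\cdot\big(d\cdot f+(\rho-d)\,p\big).
\]
Since $U$ has order $n$ at $0$, condition~(b) is the congruence
\[
  d\cdot f+(\rho-d)\,p\equiv0 \mod w^{j+k}.
\]
The coefficients of $1,\dots,w^{j-1}$ in this congruence merely determine $f$ as a linear function of $p$.
In particular, $p=0$ forces $\theta=0$.
The remaining coefficients give the equations $\sum_l s_{e+i+l}\,c_l=0$ for $0\le i<k$.
These have a non-zero solution if and only if $\Delta(m)=0$.
\end{proof}

\section{Peak points with difference four}
\label{sec:main}

In this section $m$ is a balanced multiplicity with $|m|$ even and $|m_3-m_4|=4$.
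After ordering the two pairs, we can write
\begin{equation}
\label{eq:YK}
  m=(Y-\beta,\;Y+\beta,\;K+2,\;K-2)
\end{equation}
with integers $Y$, $K$ and $\beta\ge0$.
Then $|m|=2(Y+K)$.
A tuple~\eqref{eq:YK} is a balanced multiplicity if and only if $Y$ and $K$ both exceed $\max\{\beta,2\}$.

\begin{theorem}
\label{thm:four}
The balanced multiplicity~\eqref{eq:YK} is a peak point if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $m_1=m_2$ and all $m_i$ are odd;
\item $m_1$ and $m_2$ are even, $|m|$ is divisible by $4$, and
\begin{equation}
\label{eq:quartic}
  Y^2K^2=\beta^2\,(Y^2+K^2-1).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}.
Together with the facts recalled in Section~\ref{sec:prelim}, the theorem determines the exponents of every multiplicity with $|m_3-m_4|=4$.
The peak points in~(i) are symmetric.
Those in~(ii) are parametrized by Pell equations.

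\begin{corollary}
\label{cor:pell}
The peak points in Theorem~\ref{thm:four}(ii) are exactly the tuples
\[
  m=\big(q(p-s),\;q(p+s),\;rs+2,\;rs-2\big),
\]
where $p,q,r,s$ are odd positive integers with $q<r$, $qs>1$ and
\begin{equation}
\label{eq:pell}
  (rs)^2-(r^2-q^2)\,p^2=1 .
\end{equation}
\end{corollary}

Already the case $q=1$ refutes Conjecture~\ref{conj:maehara}.

\begin{theorem}
\label{thm:counter}
Let $r\ge3$ and $j\ge5$ be odd, and define integers $K$ and $Y$ by
\[
  K+Y\sqrt{r^2-1}=\big(r+\sqrt{r^2-1}\,\big)^j .
\]
Then
\[
  m=\big(Y-K/r,\;Y+K/r,\;K+2,\;K-2\big)
\]
satisfies the hypotheses of Conjecture~\ref{conj:maehara} and is a peak point.
For fixed $r$, the numbers $m_i$, $|m|/2-m_i$ and $m_2-m_1$ all tend to infinity with $j$.
\end{theorem}

\begin{remark}
For $r=3$ and $j=5$ we obtain $(Y,K,\beta)=(1189,3363,1121)$, which is the example~\eqref{eq:example}.
Here~\eqref{eq:quartic} amounts to
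\[
  1189^2+3363^2-1=3567^2,\qquad 1189\cdot3363=1121\cdot3567 .
\]
Interchanging $Y$ and $K$ gives the further counterexample $(2242,4484,1191,1187)$.
\end{remark}

\begin{remark}
For each $r$, Theorem~\ref{thm:counter} provides infinitely many points $(Y,K,\beta)$ on a smooth conic in the plane $K=r\beta$, and these planes are distinct.
So the counterexamples of the form~\eqref{eq:YK} are not contained in any finite union of planes and algebraic curves in $(Y,K,\beta)$-space.
\end{remark}

\subsection{Evaluation of the determinants}
\label{sec:proof}

Since $m_1\equiv m_2 \bmod 2$, the base $\mu=(a,b,n,n)$ of~\eqref{eq:YK} has $(b-a)/2=\beta$, so the two uses of $\beta$ agree.
As $n-\beta$ is odd, we have $n=K-1$ if $K-\beta$ is even, and $n=K-2$ if $K-\beta$ is odd.
Hence $\mu$ is balanced unless $K-\beta=1$.
We deal with that case first.

\begin{lemma}
\label{lem:boundary}
If $K-\beta=1$, then $m$ is not a peak point.
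\end{lemma}

\begin{proof}
In this case $m_2=|m|/2-1$.
Suppose that $0\ne\eta\in D(\CA,m)$ has degree $m_2$.
By Lemma~\ref{lem:universal}(i) we have $J(\eta)\ne0$, so we may assume $\eta(y)=y^{m_2}$.
Write $\eta(x)=y^{m_2}F(x/y)$.
Then $F(0)=0$ and $F(\pm1)=\pm1$, and the formula for $J(\eta)$ gives
\[
  F'(z)\doteq z^{m_1-1}(1-z^2)^{m_4-1}(1-z)^4 .
\]
It follows that
\[
  0=F(1)+F(-1)\doteq\int_0^1z^{m_1-1}(1-z^2)^{m_4-1}\big((1-z)^4+(-1)^{m_1}(1+z)^4\big)\,dz .
\]
This is impossible, since the integrand has no zero in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Condition~(i) says that $m_1$ and $K-\beta$ are odd and $\beta=0$.
The parity conditions in~(ii) say that $m_1$ and $K-\beta$ are even.
As $K\ge3$, neither (i) nor (ii) holds when $K-\beta=1$, in agreement with Lemma~\ref{lem:boundary}.

So let $K-\beta\ge2$.
Then Theorem~\ref{thm:hankel} applies, with the following data.
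\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|ccc|c}
 & m_1 & K-\beta & n & d & e & k & \pi & \Delta(m)\\ \hline
\text{A} & \text{even} & \text{even} & K-1 & Y+K-1 & 0 & 2 & 1 & (n-d)\rho_2-\rho_1^2\\
\text{B} & \text{odd} & \text{even} & K-1 & Y+K-2 & 2 & 1 & 1-w^2 & \rho_2+d-n\\
\text{C} & \text{odd} & \text{odd} & K-2 & Y+K-3 & 3 & 1 & 1-w^2 & \rho_3-\rho_1\\
\text{D} & \text{even} & \text{odd} & K-2 & Y+K-2 & 1 & 2 & 1 & \rho_1\rho_3-\rho_2^2
\end{array}
\]
We evaluate $\Delta(m)$ by Corollary~\ref{cor:rho}, in the notation~\eqref{eq:abbrev}.
Recall that $g\neq0$ and $|t|<1$.

\medskip
\emph{Case A.}
Here $g=Y-K+1$, $t=\beta/K$ and $(K+1)(\lambda-1)=Y-(Y+K+1)t^2$.
Since $\Delta(m)=-g\big(Y(\lambda-1)+gt^2\big)$, we find
\begin{align*}
  -\frac{K+1}{g}\,\Delta(m)
  &=Y^2-t^2\big(Y(Y+K+1)-(K+1)(Y-K+1)\big)\\
  &=Y^2-\frac{\beta^2}{K^2}\,(Y^2+K^2-1).
\end{align*}
This vanishes if and only if~\eqref{eq:quartic} holds.

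\medskip
\emph{Case B.}
Here $g=Y-K$ and $(K+1)(\lambda-1)=Y-1-(Y+K)t^2$.
Since $\Delta(m)=g(\lambda-1)+Y-1$, we find
\[
  (K+1)\,\Delta(m)=Y^2-1-(Y^2-K^2)t^2=(Y^2-1)(1-t^2)+(K^2-1)t^2>0 .
\]

\medskip
\emph{Case C.}
Here $\Delta(m)=-2gh\lambda t/(n+3)$.
This vanishes if and only if $\beta=0$.

\medskip
\emph{Case D.}
Here $h=Y+1$, $t=\beta/(K-1)$ and $\lambda=R(1-t^2)$ with $R:=(Y+K)/K$.
We have
\[
  \frac{\Delta(m)}{g^2}
  =t^2-\frac{2h\lambda t^2}{K+1}-(\lambda-1)^2
  =(1-t^2)\Big(-(R-1)^2+t^2R\Big(R-\frac{2(Y+1)}{K+1}\Big)\Big).
\]
The innermost bracket equals $(K-Y)(K-1)/\big(K(K+1)\big)$.
Therefore
\[
  \frac{\Delta(m)}{g^2(1-t^2)}
  =-\frac{Y^2}{K^2}+\frac{\beta^2(K^2-Y^2)}{K^2(K^2-1)}
  =-\frac{(Y^2-\beta^2)(K^2-1)+\beta^2(Y^2-1)}{K^2(K^2-1)}<0 .
\]

\medskip
Thus Case~C gives the peak points in~(i), Case~A gives those in~(ii), and there are no others.
\end{proof}

\subsection{Solutions of the Diophantine equation}

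Observe that~\eqref{eq:quartic} is equivalent to
\begin{equation}
\label{eq:product}
  (Y^2-\beta^2)(K^2-\beta^2)=\beta^2(\beta^2-1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:pell}]
Let $m$ be as in Theorem~\ref{thm:four}(ii).
Then $Y\equiv K\equiv\beta \bmod 2$, and $\beta>1$ by~\eqref{eq:product}.
By~\eqref{eq:quartic}, the integer $Y^2+K^2-1$ is a square, so it is not congruent to $3$ modulo $4$.
Hence $Y$, $K$ and $\beta$ are odd.
Put $s=\gcd(\beta,K)$, $\beta=qs$ and $K=rs$, so that $q<r$ are coprime.
Now~\eqref{eq:quartic} reads
\[
  r^2Y^2=q^2(Y^2+K^2-1).
\]
Thus $q$ divides $Y$, and writing $Y=pq$ we obtain~\eqref{eq:pell}.

Conversely, let $p,q,r,s$ be as stated, and put $Y=pq$, $K=rs$ and $\beta=qs$.
Then $Y^2+K^2-1=p^2r^2$, which gives~\eqref{eq:quartic}.
We have $K>\beta\ge3$, and so $Y>\beta$ by~\eqref{eq:product}.
Hence~\eqref{eq:YK} is a balanced multiplicity.
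The parity conditions hold because $Y$, $K$ and $\beta$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $K_i+Y_i\sqrt{r^2-1}=(r+\sqrt{r^2-1})^i$ for $i\ge0$.
Both sequences are strictly increasing, and $K_i^2-(r^2-1)Y_i^2=1$.
As $r$ and $j$ are odd, the binomial expansion shows that $K=K_j$ is an odd multiple of $r$ and that $Y=Y_j$ is odd.
Moreover,
\[
  \beta:=K/r\;\ge\;K_5/r=16r^4-20r^2+5\;\ge\;1121 .
\]
So Corollary~\ref{cor:pell}, applied with $p=Y$, $q=1$ and $s=\beta$, shows that $m$ is a peak point.

It remains to check the inequalities in Conjecture~\ref{conj:maehara}.
We have $m_3-m_4=4$ and $m_2-m_1=2\beta$.
The identity $Y_{j-1}=rY_j-K_j$ gives
\[
  m_1=Y_{j-1}/r\;\ge\;Y_4/r=8r^2-4\;\ge\;68 .
\]
The other $m_i$ are at least $\beta-2$.
So are the numbers $|m|/2-m_i$, which equal $(r+1)\beta$, $(r-1)\beta$, $Y-2$ and $Y+2$.
Hence all hypotheses of the conjecture hold.
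The last assertion follows because $Y_{j-1}$ and $K_j$ tend to infinity with $j$.
\end{proof}

\begin{remark}
The solution $(Y,K,\beta)=(99,35,33)$ of~\eqref{eq:quartic} gives the peak point $(66,132,37,33)$.
It is too close to the boundary to contradict the conjecture, but it allows a check that is independent of Theorem~\ref{thm:hankel}.
The polynomial $P=z^{65}(z-1)^{36}(z+1)^{32}$ has derivative
\[
  P'=z^{64}(z-1)^{35}(z+1)^{31}(19z-13)(7z+5).
\]
So $P/(19z-13)^2$ has a rational primitive $F$ of degree $133$ with $F(0)=0$.
Integration by parts gives
\[
  F(1)+F(-1)\doteq\int_0^1z^{64}(1-z^2)^{31}\,(7z^5+22z^3-13z)\,dz .
\]
The beta integrals belonging to $z^5$, $z^3$ and $z$ are in the ratio $17:33:65$, and
\[
  7\cdot17+22\cdot33-13\cdot65=0 .
\]
Thus $F(-1)=-F(1)$, and this value is non-zero because $66+37+33>133$.
After scaling, $F$ fixes $0,\infty,1,-1$ with local degrees $66,132,37,33$.
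The homogenized numerator and denominator of $F(x/y)$ are then the coefficients of a derivation of degree $133$ in $D\big(\CA,(66,132,37,33)\big)$, as Theorem~\ref{thm:four} predicts.
\end{remark}

\end{document}
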